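# Molloy's bound in terms of the spectral radius and the average colour-degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Martinsson and Steiner that every triangle-free graph with spectral radius $\rho$ has chromatic number at most $(1+o(1))\rho/\log\rho$. The bound also holds for list and correspondence colouring. The same argument proves the Cambie–Kang conjecture on independent transversals of triangle-free covers, with the maximum colour-degree replaced by the average over each list. In both results the triangle may be replaced by any fixed subgraph of $K_{1,t,t}$, but not by a large clique.

## 1. Introduction

Graphs are finite and logarithms are natural. "$F$-free" refers to subgraphs that need not be induced. Note that $K_{1,1,1}$ is the triangle.

A *cover* is a graph $H$ whose vertices, called *colours*, are partitioned into independent sets $L(v)$, $v\in V$, called *lists*. An *independent transversal* is an independent set containing one colour from each list. The *conflict degree* is the largest number of neighbours that a colour has in a single list. We write $e(u,v)$ for the number of edges between $L(u)$ and $L(v)$.

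A *correspondence cover* of a graph $G$ is a cover with $V=V(G)$, conflict degree at most 1, and $e(u,v)=0$ unless $uv\in E(G)$. The correspondence chromatic number $\chi_{DP}(G)$ is the least $k$ such that every correspondence cover with lists of size $k$ has an independent transversal. It is at least the list chromatic number, and hence at least $\chi(G)$.

Improving the constant in a theorem of Johansson, Molloy [13] proved that triangle-free graphs of maximum degree $\Delta$ have list chromatic number at most $(1+o(1))\Delta/\log\Delta$. Bernshteyn [4] extended this to $\chi_{DP}$. We consider two conjectured strengthenings.

### The spectral radius

Let $\rho(G)$ be the largest adjacency eigenvalue of $G$, so that $\sqrt\Delta\le\rho\le\Delta$. Wilf [17] proved $\chi\le\rho+1$.

Martinsson and Steiner [12] proved that triangle-free graphs have *fractional* chromatic number at most $(1+o(1))\rho/\log\rho$, and conjectured the same bound for $\chi$. Davies [8] extended the fractional result to some locally sparse graphs. For $\chi$ itself, a theorem of Bradač, Fox, Steiner, Sudakov and Zhang [6] on degenerate graphs gives the order $\rho/\log\rho$ when the number of vertices is suitably bounded. We prove the conjecture.

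**Theorem 1.** For fixed $t\ge1$, every $K_{1,t,t}$-free graph $G$ with spectral radius $\rho$ satisfies
$$\chi(G)\le\chi_{DP}(G)\le(1+o(1))\frac{\rho}{\log\rho}\qquad(\rho\to\infty).$$

### Colour-degrees

Cambie and Kang [7] conjectured that a correspondence cover $H$ of a triangle-free graph has an independent transversal if $\Delta(H)\le d$ and the lists have size $(1+o(1))d/\log d$. They proved this when the base graph is bipartite.

Anderson, Bernshteyn and Dhawan obtained the constant $1+o(1)$ for $K_{t,t}$-free $H$ [2], and the constant $4+o(1)$ for $K_{1,t,t}$-free $H$ [3]. In [3] they state a strong form of the conjecture, in which only $H$ need be triangle-free. They also ask whether the maximum degree can be replaced, without loss in the constant, by the average degree over each list. (For covers with no forbidden subgraph, see [10, 11].) The case $\mu=1$ of the next theorem settles both problems.

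**Theorem 2.** For all $\varepsilon\in(0,1)$ and $t\ge1$ there is $C$ such that the following holds for $d\ge C$ and $1\le\mu\le d/(\log d)^C$. Let $H$ be a $K_{1,t,t}$-free cover with conflict degree at most $\mu$. Suppose that every list satisfies
$$\frac1{|L(v)|}\sum_{x\in L(v)}\deg_H(x)\le d,\qquad |L(v)|\ge(1+\varepsilon)\frac d{\log(d/\mu)}.$$
Then $H$ has an independent transversal.

By Bollobás's regular graphs of high girth [5], neither Theorem 1 nor Theorem 2 can be improved by more than a factor of 2.

### Other recent work

OpenAI [16] proved $\chi_{DP}=O_F(\Delta/\log\Delta)$ for $F$-free graphs, for every $F$. Deng, Tang and Yang [9] proved $\chi\le(1+o(1))\Delta/\log\Delta$ when $F$ is 3-colourable. They also report a correspondence colouring theorem of Davies and Tan that gives this bound for $K_{1,t,t}$-free graphs. I know that theorem only from the account in [9], which does not say whether it covers the maximum colour-degree setting, and I claim no priority for any such overlap. All these bounds are stated in terms of the maximum degree, which can be as large as $\rho^2$ in Theorem 1 and is unrestricted in Theorem 2.

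### The general theorem

Both theorems follow from one weighted statement.

**Theorem 3.** For all $\varepsilon\in(0,1)$ and $t\ge1$ there is $C$ such that the following holds for $Q\ge C$ and $\mu\ge1$. Let $H$ be a $K_{1,t,t}$-free cover with maximum degree at most $Q$ and conflict degree at most $\mu$. Suppose there are reals $w_v>0$ and $d_v\in[\mu(\log Q)^C,Q]$ such that, for every $v\in V$,
$$\frac1{|L(v)|}\sum_u e(v,u)w_u\le d_vw_v,\qquad |L(v)|\ge(1+\varepsilon)\frac{d_v}{\log(d_v/\mu)}.\tag{1}$$
Then $H$ has an independent transversal.

Sections 2–5 prove Theorem 3. Section 6 deduces Theorems 1 and 2 and a bound for conflict colouring. Section 7 shows that no constant works for all forbidden cliques, which answers a further question from [3].

### Method

We start from the approach of Aliaj and Molloy [1], which builds on [15]: discard the colours with too many conflicts, then run a wasteful nibble in which the bound on the conflict degree gives concentration. In [1] the discarding is done once and costs a factor of 2, and 4-cycles are forbidden.

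We discard in every round, and measure each list by a potential that *vanishes on the discarded colours*. Discarding is then free. It also bounds the influence of each random choice, however many 4-cycles there are.

The colour weights are Johansson's (see [14, Ch. 13]). The use of a convex function of the weighted degree follows Martinsson and Steiner [12], who build on Shearer. To handle the weights $w_v$, each vertex runs on its own clock and sleeps until its time comes. The time steps grow geometrically, as they also do in [9].

## 2. Parameters and tools

Put
$$\delta=\varepsilon/12,\quad \ell=\log Q,\quad \theta=\ell^{-40t^2},\quad \kappa=\ell^{-30},\quad \xi=\ell^{-7},\quad \zeta=\ell^{-3}/\delta.$$
We take $C\ge40t^2/\delta$ large enough that $\ell$ is sufficiently large in terms of $\varepsilon$ and $t$. Implicit constants depend only on $\varepsilon$ and $t$. An event is *likely* if it fails with probability $O(e^{-\ell^2/2})$. The notation $N(x)$ and $x\sim y$ refers to $H$.

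In this section each colour $z$ has a number $\lambda_z\ge0$, and $\lambda(A)=\sum_{z\in A}\lambda_z$. A random set $S$ contains each $z$ independently with probability $1-e^{-\lambda_z}\le\lambda_z$. Define
$$I(A)=\mathbf 1[S\cap A=\emptyset],\qquad \hat I(A)=e^{\lambda(A)}I(A),\qquad I_x=I(N(x)),\qquad \hat I_x=\hat I(N(x)).$$
Thus $\mathbb E\hat I(A)=1$.

The next three lemmas are standard martingale, decoupling and Kővári–Sós–Turán estimates. We include their proofs.

**Lemma 4.** Let $X=\sum_jb_jI(B_j)$ with $b_j\ge0$. Suppose that $\sum_jb_j\lambda(B_j)\le\ell^5$, and that $\kappa_z:=\sum_{j:z\in B_j}b_j\le\kappa$ whenever $\lambda_z>0$. Then $|X-\mathbb EX|\le\xi$ is likely.

*Proof.* Expose $S$ one colour at a time. The martingale increment at $z$ has absolute value at most $\kappa_z$ and conditional variance at most $\lambda_z\kappa_z^2$. Also
$$\sum_z\lambda_z\kappa_z^2\le\kappa\sum_jb_j\lambda(B_j)\le\kappa\ell^5.$$
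Since $e^a\le1+a+a^2$ for $|a|\le1$, we get $\mathbb Ee^{\alpha(X-\mathbb EX)}\le e^{\alpha^2\kappa\ell^5}$ for $|\alpha|\le1/\kappa$. Taking $\alpha=\pm\xi/(2\kappa\ell^5)$ bounds the failure probability by $2e^{-\ell^{11}/4}$. ∎

**Lemma 5.** Suppose that $\lambda(N(z))\le\zeta$ whenever $\lambda_z>0$, and let $0\le\omega_z\le\kappa$. Then it is likely that
$$Z:=\sum_{z\in S}\omega_z(1-I_z)\le16\zeta\sum_z\omega_z\lambda_z+\xi.$$

*Proof.* For a set $P$ of colours, let $Z_P$ be the sum of $\omega_z$ over those $z\in S\cap P$ that have a neighbour in $S\setminus P$. For uniformly random $P$ we have $Z\le4\mathbb E_PZ_P$. Hence $e^{Z/(4\kappa)}\le\mathbb E_Pe^{Z_P/\kappa}$.

Fix $P$. We use the bound $\mathbb Ee^{c\mathbf 1[z\in S]}\le e^{2c\lambda_z}$, valid for $0\le c\le1$, twice. The first use is conditional on $S\setminus P$. This gives
$$\mathbb Ee^{Z_P/\kappa}\le\mathbb E\exp\Big(\frac2\kappa\sum_{y\in S}\sum_{z\sim y}\omega_z\lambda_z\Big)\le\exp\Big(\frac{4\zeta}\kappa\sum_z\omega_z\lambda_z\Big).$$
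In the second use, each $y$ with $\lambda_y>0$ has coefficient at most $2\zeta\le1$. By Markov's inequality the failure probability is at most $e^{-\xi/(4\kappa)}$. ∎

**Lemma 6.** Suppose that $H$ is $K_{1,t,t}$-free, $\lambda(N(x))\le1$, and $\lambda_y\le\nu$ for all $y$. Then
$$\pi:=\sum_{y\sim x}\lambda_y\,\lambda(N(x)\cap N(y))\le2\nu^{1/t^2}.$$

*Proof.* Extend $\lambda$ on $H[N(x)]$ to a probability distribution by adding an isolated dummy vertex. Sample $y_1,\dots,y_t,z_1,\dots,z_t$ independently. By two applications of Jensen's inequality, all pairs $y_iz_j$ are edges with probability at least $\pi^{t^2}$. Since $H[N(x)]$ is $K_{t,t}$-free, this event forces a non-dummy vertex to repeat among the $y_i$ or among the $z_j$. So $\pi^{t^2}\le t^2\nu$. ∎

## 3. The procedure

### Preparation

In each list keep only the
$$k_v=\left\lceil(1+\varepsilon)d_v/\log(d_v/\mu)\right\rceil$$
colours $x$ with the smallest values of $\sum_u|N(x)\cap L(u)|w_u$. This preserves (1).

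Put $\hat q=\theta/\mu$. Since $\mu/d_v\le\theta^{1/\delta}$ and $k_v\ge d_v/\ell$, we have
$$k_v\le d_v,\qquad \mu/k_v\le\theta^2,\qquad \log(\hat qd_v)\ge(1-\delta)\log(d_v/\mu).\tag{2}$$

From now on a *vertex* is an element of $V$. Two vertices $u,v$ are *adjacent* if $e(u,v)>0$. Each vertex is adjacent to at most $Q^2$ others.

The *speed* of $v$ is $r_v=d_vw_v$. If $u$ and $v$ are adjacent, then (1) gives $w_u\le Q^2w_v$, and so
$$r_u\le Q^3r_v.\tag{3}$$

Rounds are indexed by consecutive integers $i$. The *step* of $v$ in round $i$ is
$$\eta_v=r_v(1+\ell^{-5})^i.$$
An uncoloured vertex is *asleep* if $\eta_v<\ell^{-6}$, and *awake* otherwise. We start at an index, possibly negative, at which all vertices are asleep. For $y\in L(u)$ we write $r_y=r_u$ and $\eta_y=\eta_u$.

### The state

Each colour $x\in L(v)$ has a weight $q_x$, initially $1/d_v$. It is *live* if $q_x>0$. Each vertex has a number $s_v\in(0,1]$, initially 1. For $x\in L(v)$ define
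$$p_x=\frac{q_x}{s_v},\qquad D_x=\sum_{y\sim x}\frac{r_y}{r_v}\,p_y,\qquad R_v=\sum_{x\in L(v)}q_x.$$
By (1), the initial average of $D_x$ over each list is at most 1.

### One round

1. **Prune.** Simultaneously set $q_x=0$ for all colours $x$ of awake vertices that have $q_x\ge\hat q$ or $D_x\ge1/\delta$.

2. **Activate.** Using the pruned weights, put $\lambda_x=\eta_xp_x$ for colours of awake vertices, and $\lambda_x=0$ for all other colours. Sample $S$ as in Section 2. For each awake $v$ put
$$m_v=\lambda(L(v))=\eta_vR_v/s_v,\qquad \sigma_v=1-(1-\delta)\min(m_v,\delta).$$

3. **Update.** If $v$ is awake, multiply $s_v$ by $\sigma_v$, and multiply $q_x$ by $\hat I_x$ for each $x\in L(v)$. If $v$ is asleep, multiply $q_x$ by $I_x$ for each $x\in L(v)$.

4. **Colour.** If some $x\in S\cap L(v)$ has $I_x=1$, give $v$ one such colour and set all weights in $L(v)$ to zero.

A colour has weight zero forever once a neighbour has been activated. Together with the condition $I_x=1$ in step 4, this shows that the assigned colours form an independent set. Note also that every live $x\in L(v)$ has $q_x\ge1/d_v$.

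### The potential

Define $\phi(0)=0$ and
$$\phi(q)=q\max\{0,\log(\hat q/q)\},\qquad g(D)=\max\Big\{0,\frac1{D+\delta}-\delta\Big\}.$$
The potential of $v$ is
$$M_v=\sum_{x\in L(v)}\phi(q_x)\,g(D_x).$$

The function $g$ is convex and nonincreasing on $[0,\infty)$. Let $-\gamma(D)$ be its right derivative. We have
$$g\le\delta^{-1},\quad Dg(D)\le1,\quad 0\le\gamma\le\delta^{-2},\quad D\gamma(D)\le\delta^{-1},\quad \phi(q_x)\le\min(\hat q,\ell q_x).\tag{4}$$

A pruned colour contributed zero to the potential, and pruning can only lower each $D_x$. Hence **pruning never decreases $M_v$**.

The argument is a comparison of two quantities. The potential $M_v$ starts above 1 and falls by at most about $\eta_vR_v$ per round. The number $s_v$ starts at 1 and falls by about $\eta_vR_v$ per round. So $s_v$ becomes tiny while $v$ still has usable colours, and $v$ is then coloured with very high probability.

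For a sleeping vertex $v$ we track two other quantities. The first is the fraction $F_v$ of colours in $L(v)$ that are not live. The second is
$$T_v=\frac1{k_v}\sum_{x\in L(v)}\sum_{y\sim x}\min\Big(\frac{r_y}{r_v},\ell^4\Big)p_y,$$
where the outer sum includes colours that are not live. Initially $F_v=0$ and $T_v\le1$.

## 4. Analysis of one round

In this section, unprimed quantities are evaluated after pruning, and primed quantities at the end of the round.

Call a round *regular* if every sleeping vertex has $T_v\le2$ and every awake vertex satisfies
$$\eta_v\le\ell^{-3},\qquad s_v\ge\ell^{-10},\qquad \delta^2/\ell\le R_v\le2.\tag{5}$$

An awake vertex is *urgent* if $m_v\ge\ell^2$. Call the round *successful* if the following three conditions hold.

- **(S1)** Every urgent vertex is coloured.
- **(S2)** Every awake vertex that stays uncoloured satisfies $R'_v\le R_v+\xi$ and $M'_v\ge M_v-\eta_vR_v-4\xi$.
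- **(S3)** Every sleeping vertex satisfies $T'_v\le T_v+2\xi$ and $F'_v\le F_v+2\eta_v+3\xi$.

**Proposition 7.** A regular round is successful with positive probability.

Fix a regular round. A colour $z$ has $\lambda_z>0$ exactly when it is a live colour of an awake vertex. For such a colour, pruning and (5) give
$$q_z<\hat q,\qquad \lambda(N(z))\le\eta_zD_z\le\zeta,\qquad \lambda_z\le\theta\ell^7/\mu.\tag{6}$$

Call a colour $y\in L(u)$ *ordinary* if it is live and $u$ is awake but not urgent. Let $J_u$ be the indicator that $u$ stays uncoloured. For ordinary $y\in L(u)$ we have
$$p'_y=p_yU_y,\qquad\text{where } U_y=\hat I_yJ_u/\sigma_u.$$
If (S1) holds, every other colour satisfies $p'_y\le p_y$.

**Lemma 8.** For each $j$ in a finite index set, let $b_j\ge0$, let $y_j\in L(u_j)$ be an ordinary colour, and let $A_j$ be a set of colours with $\lambda(A_j)\le\zeta$. Put
$$B_j=A_j\cup N(y_j)\cup L(u_j),\qquad h_j=\lambda\big(A_j\cap(N(y_j)\cup L(u_j))\big).$$
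Suppose that $\sum_jb_j\le\ell^2$, and that $\sum_{j:z\in B_j}b_j\le\kappa/2$ whenever $\lambda_z>0$. Then it is likely that
$$\sum_jb_j\hat I(A_j)U_{y_j}\le\sum_jb_j(1+2h_j)+2\xi.$$

*Proof.* Put $b_j^*=b_je^{\lambda(A_j)+\lambda(N(y_j))}/\sigma_{u_j}$, so that $b_j^*\le2b_j$. By step 4,
$$J_u\le I(L(u))+\sum_{z\in S\cap L(u)}(1-I_z).$$
So the sum to be bounded is at most $X+Z$, where
$$X=\sum_jb_j^*I(B_j),\qquad Z=\sum_{z\in S}\omega_z(1-I_z),\qquad \omega_z=\sum_{j:z\in L(u_j)}b_j^*.$$

Lemma 4 applies to $X$, because $\lambda(B_j)\le2\ell^2$. The hypothesis at the colour $y_j$ shows that $\omega_z\le\kappa$ for all $z\in L(u_j)$, so Lemma 5 applies to $Z$.

The sets $N(y_j)$ and $L(u_j)$ are disjoint, so
$$\lambda(B_j)=\lambda(A_j)+\lambda(N(y_j))+m_{u_j}-h_j.$$
It is therefore likely that
$$X+Z\le\sum_jb_j\Big(e^{h_j}\frac{e^{-m_{u_j}}}{\sigma_{u_j}}+32\zeta m_{u_j}\Big)+2\xi.$$

Fix $j$, and write $m=m_{u_j}$, $\sigma=\sigma_{u_j}$ and $\bar m=\min(m,\delta)$. Then
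$$e^{-m}\le1-\bar m+\bar m^2/2\le\sigma-\delta\bar m/2.$$
Since $m<\ell^2$, we also have $32\zeta m\le32\zeta\ell^2\bar m/\delta\le\delta\bar m/2$. As $\sigma\le1$, it follows that $e^{-m}/\sigma+32\zeta m\le1$. The $j$th bracket is thus at most $e^{h_j}\le1+2h_j$. ∎

*Proof of Proposition 7.* We attach a bounded number of likely events to each uncoloured vertex. If all these events hold, the round is successful.

**(a) Total weight and urgent vertices.** Let $v$ be awake. The sum $\sum_{x\in L(v)}q_x\hat I_x$ has mean $R_v$. The coefficient of each $I_x$ is at most $2\hat q$, and every colour lies in at most $\mu$ of the sets $N(x)$. Since $2\mu\hat q=2\theta\le\kappa$, Lemma 4 shows that the sum is likely to be within $\xi$ of $R_v$. In that case $R'_v\le R_v+\xi$, and
$$\sum_{x\in L(v)}q_xI_x\ge e^{-\zeta}(R_v-\xi)\ge R_v/2.$$

The indicators $I_x$ for $x\in L(v)$ depend only on $S\setminus L(v)$. Condition on a value of $S\setminus L(v)$ for which the last display holds. Then $v$ stays uncoloured with probability
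$$\exp\Big(-\sum_{x\in L(v)}\lambda_xI_x\Big)\le e^{-m_v/2}.$$
So each urgent vertex is likely to be coloured.

**(b) The potential.** Let $v$ be awake. In this part, $x$ ranges over the live colours of $L(v)$, and $y$ over the ordinary neighbours of $x$. Define
$$\psi_x=q_x\max\{0,\log(\hat q/q_x)-\lambda(N(x))\},\qquad b_{xy}=\psi_x\gamma(D_x)\frac{\lambda_y}{\eta_v},\qquad b_x=\sum_yb_{xy}.$$
By (4)–(6), the conflict degree bound, and $\eta_v\ge\ell^{-6}$,
$$\psi_x\le\hat q,\qquad \sum_x\psi_x\le2\ell,\qquad b_x\le\psi_x/\delta,\qquad \sum_{x:\,x\sim y}b_{xy}\le\theta\delta^{-2}\ell^6\lambda_y.\tag{7}$$

Suppose that (S1) holds and $v$ stays uncoloured. Then $\phi(q'_x)=\psi_x\hat I_x$, and
$$D'_x-D_x\le\sum_y\frac{\lambda_y}{\eta_v}(U_y-1).$$
Convexity gives $g(D'_x)\ge g(D_x)-\gamma(D_x)(D'_x-D_x)$. Hence
$$M'_v\ge\sum_x\big(\psi_xg(D_x)+b_x\big)\hat I_x-\sum_{x,y}b_{xy}\hat I_xU_y.\tag{8}$$
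We estimate the two sums in (8) without any conditioning.

In the first sum, the coefficient of $I_x$ is at most $4\psi_x/\delta$. Since $4\theta/\delta\le\kappa$, Lemma 4 applies. So the first sum is likely to be at least
$$\sum_x\big(\psi_xg(D_x)+b_x\big)-\xi.$$

For the second sum we use Lemma 8, with $A_{xy}=N(x)$. The total of the $b_{xy}$ is at most $2\ell/\delta\le\ell^2$. Fix $z$ with $\lambda_z>0$. By (6) and (7):

- the pairs with $z\in N(x)$ have total weight at most $\theta/\delta$;
- the pairs with $z\in N(y)$ have total weight at most $\theta\delta^{-2}\ell^6\zeta$;
- the pairs with $z$ in the list of $y$ have total weight at most $\theta\delta^{-2}\ell^8$.

These three bounds sum to at most $\kappa/2$, so Lemma 8 applies.

It remains to bound the overlap terms. By (6), $h_{xy}\le\lambda(N(x)\cap N(y))+\theta\ell^7$. Lemma 6 with $\nu=\theta\ell^7\le\ell^{-33t^2}$ gives $\sum_y\lambda_yh_{xy}\le3\ell^{-33}$. Consequently
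$$2\sum_{x,y}b_{xy}h_{xy}\le2\cdot2\ell\cdot\delta^{-2}\ell^6\cdot3\ell^{-33}\le\xi.$$
So the second sum in (8) is likely to be at most $\sum_xb_x+3\xi$.

Together these estimates give $M'_v\ge\sum_x\psi_xg(D_x)-4\xi$. Finally, $\psi_x\ge\phi(q_x)-\eta_vq_xD_x$ and $D_xg(D_x)\le1$. Therefore
$$M'_v\ge M_v-\eta_vR_v-4\xi.$$

**(c) Sleeping vertices.** Let $v$ be asleep. Write $T_v=\sum_yc_yp_y$, where by (2)
$$c_y=\frac{|N(y)\cap L(v)|}{k_v}\min\Big(\frac{r_y}{r_v},\ell^4\Big)\le\theta^2\ell^4.$$
For each ordinary $y$ put $b_y=c_yp_y$ and $A_y=\emptyset$. Then $\sum_yb_y\le2$ and $b_y\le\theta^2\ell^{10}\lambda_y\le\theta\lambda_y$. For $z$ with $\lambda_z>0$, the terms with $z\in B_y$ have total weight at most $\theta(\zeta+\ell^2)\le\kappa/2$. By Lemma 8 it is likely that $\sum_yb_y(U_y-1)\le2\xi$. Together with (S1), this gives $T'_v\le T_v+2\xi$.

Next, every colour $y$ of an awake vertex satisfies
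$$\eta_y\le(\eta_v+\xi)\min(r_y/r_v,\ell^4),$$
because $\eta_y=\eta_vr_y/r_v$ and $\eta_y\le\ell^{-3}=\xi\ell^4$. Hence
$$\frac1{k_v}\sum_{x\in L(v)}\lambda(N(x))\le(\eta_v+\xi)T_v\le2\eta_v+2\xi.$$
This bounds the mean of $k_v^{-1}\sum_{x\in L(v)}(1-I_x)$, a variable that is at least $F'_v-F_v$. Since $\mu/k_v\le\kappa$, Lemma 4 shows that $F'_v\le F_v+2\eta_v+3\xi$ is likely.

**(d) All vertices at once.** The events attached to $v$ depend only on the activations in lists at distance at most 2 from $v$. So the event that one of them fails is mutually independent of the corresponding events for all but at most $2Q^8=2e^{8\ell}$ other vertices. Its probability is $O(e^{-\ell^2/2})$. The product of these two bounds is less than $1/4$. By the Lovász Local Lemma [14, Ch. 4], all the attached events hold with positive probability. ∎

## 5. Proof of Theorem 3

**Proposition 9.** If all earlier rounds were regular and successful, then the current round is regular.

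*Proof.* **Step 1: the bounds on $s_v$ and $\eta_v$.** Let $v$ be awake. By (S1), it was not urgent in any earlier round. So in each earlier round in which it was awake,
$$s_v=\eta_vR_v/m_v\ge\delta^2\ell^{-9}.$$
Since $s_v$ starts at 1 and $\sigma_v\ge1/2$, its current value is at least $\ell^{-10}$.

Let $W_v$ be the sum of $\eta_vR_v$ over the earlier rounds in which $v$ was awake. These rounds are of two kinds.

- A round with $m_v\le\delta$ lowers $s_v$ by exactly $(1-\delta)\eta_vR_v$. Such rounds contribute at most $1/(1-\delta)$ to $W_v$ in total.
- A round with $m_v>\delta$ multiplies $s_v$ by $1-(1-\delta)\delta$. There are $O(\log\ell)$ such rounds, and each contributes at most $2\ell^{-3}$.

Therefore
$$W_v\le1+2\delta.\tag{9}$$

The steps of $v$ since it woke form a geometric progression with ratio $1+\ell^{-5}$ and first term at most $2\ell^{-6}$. So its current step $\eta_v$ satisfies
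$$W_v\ge\frac{\delta^2}\ell\cdot\ell^5(\eta_v-2\ell^{-6}).$$
With (9), this gives $\eta_v\le\ell^{-3}$. The same bound holds trivially for sleeping vertices.

**Step 2: the sleeping period.** Let $v$ be any uncoloured vertex. In a round with $\eta_v<Q^{-4}$, no vertex adjacent to $v$ is awake, by (3). Such a round increases neither $T_v$ nor $F_v$. By Step 1, there have been only $O(\ell^6)$ rounds with $\eta_v\ge Q^{-4}$. The sum of $\eta_v$ over the rounds in which $v$ sleeps is $O(1/\ell)$. Pruning other lists increases neither $T_v$ nor $F_v$.

Summing (S3), we find that at all times before $L(v)$ is first pruned,
$$T_v\le1+O(1/\ell),\qquad F_v=O(1/\ell).\tag{10}$$
In particular, $T_v\le2$ for every sleeping vertex.

**Step 3: the bounds on $R_v$.** Let $v$ be awake. Consider the start of the first round in which it is awake, before pruning. At that moment every live colour in $L(v)$ has weight $1/d_v$, so $R_v\le1$.

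At the same moment $\eta_v\ge\ell^{-6}$, while every uncoloured $u$ has $\eta_u\le\ell^{-3}$. So $r_u/r_v\le\ell^3$ for every uncoloured $u$. The truncation in $T_v$ therefore has no effect, and $T_v$ is the average of $D_x$ over $L(v)$.

We now use Jensen's inequality, (2), (10), and the strict inequality $g(1)>1-2\delta$. At that moment,
$$M_v\ge k_v\,\phi(1/d_v)\Big(g(T_v)-\frac{F_v}\delta\Big)\ge(1+12\delta)(1-\delta)(1-2\delta)\ge1+6\delta.$$

Since then there have been $O(\ell^6)$ rounds. Pruning neither increases $R_v$ nor decreases $M_v$. So by (S2) and (9), after the current pruning,
$$R_v\le1+O(1/\ell)\le2,\qquad M_v\ge1+6\delta-W_v-O(1/\ell)\ge\delta.$$
By (4), $M_v\le\ell R_v/\delta$. Hence $R_v\ge\delta^2/\ell$, which completes (5). ∎

By Propositions 7 and 9, we can choose the outcomes so that every round is regular and successful. An uncoloured vertex then always has $\eta_v\le\ell^{-3}$. But $\eta_v\to\infty$ as the round index grows, so every vertex is eventually coloured. The assigned colours form an independent transversal. This proves Theorem 3. ∎

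## 6. Consequences

*Proof of Theorem 1.* Fix $\varepsilon\in(0,1)$ and let $\rho$ be large. Let $H$ be a correspondence cover of $G$ with lists of size $k=\lceil(1+\varepsilon)\rho/\log\rho\rceil$.

Any two vertices of $K_{1,t,t}$ are adjacent or have a common neighbour. So a copy of $K_{1,t,t}$ in $H$ would meet each list at most once, and would project to a copy in $G$. Thus $H$ is $K_{1,t,t}$-free. Also $\Delta(H)\le\Delta(G)\le\rho^2$.

On each component of $G$, let $w$ be a positive Perron eigenvector. Since $e(u,v)\le k$,
$$\frac1k\sum_ue(v,u)w_u\le\sum_{u:\,uv\in E(G)}w_u\le\rho w_v.$$
Apply Theorem 3 with $\mu=1$, $d_v=\rho$ and $Q=\rho^2$. ∎

*Proof of Theorem 2.* Delete all colours of degree greater than $d^2$. Each list loses at most a $1/d$ fraction of its colours, and its average degree stays at most $d$. Apply Theorem 3 with $\varepsilon/2$, $w_v=1$, $d_v=d$ and $Q=d^2$. ∎

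In *conflict colouring*, each edge of a loopless multigraph forbids one pair of colours at its ends. The forbidden pairs are the edges of a cover. In *adaptable colouring*, each forbidden pair consists of two equal colours, so the conflict degree is at most 1.

**Corollary 10.** Fix $a\in[0,1/2)$ and $\varepsilon\in(0,1)$, and let $\Delta$ be large. Consider a conflict colouring instance on a triangle-free multigraph of maximum degree $\Delta$, with conflict degree at most $\Delta^a$. It is colourable from any lists of size
$$k=\left\lceil(1+\varepsilon)\sqrt{\frac2{1-2a}\cdot\frac\Delta{\log\Delta}}\,\right\rceil.$$

*Proof.* The cover is triangle-free, and each list has average degree at most $d=\Delta/k$. With $\mu=\Delta^a$ we have $\log(d/\mu)=(1/2-a-o(1))\log\Delta$. Hence $k\ge(1+\varepsilon)d/\log(d/\mu)$, and Theorem 2 applies. ∎

With $a=0$, triangle-free multigraphs have adaptable choosability at most $(\sqrt2+o(1))\sqrt{\Delta/\log\Delta}$. This halves the bound of [1] and allows 4-cycles. With $a=3/8$ the constant is $2\sqrt2$, which answers Question 1 of [1] affirmatively.

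## 7. Large cliques need larger constants

Anderson, Bernshteyn and Dhawan [3] asked whether there is a universal constant $c$ such that, for every $F$, all $F$-free graphs satisfy $\chi\le(c+o(1))\Delta/\log\Delta$. The answer is no.

**Proposition 11.** For each fixed $r\ge2$ there are $K_{r+1}$-free graphs of arbitrarily large maximum degree $\Delta$ with
$$\chi\ge\Big(\frac{\log r}4-o(1)\Big)\frac\Delta{\log\Delta}.$$

*Proof.* Let $s$ be a large integer, let $m$ be the least integer with $r^m>(es/2)^2$, and put $n=s^m$. The vertex set is $[s]^m$. On each of the $mn/s$ axis-parallel lines, label the points uniformly at random from $[r]$, with all labels on all lines independent. Join two points if they lie on a common line and have different labels on it.

Every clique lies in one line, so the graph is $K_{r+1}$-free. Its maximum degree is at most $ms$.

A set $A$ of size $2n/s$ is independent only if its labels are constant on each line. This has probability at most
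$$r^{-(m|A|-mn/s)}=r^{-mn/s}.$$
There are at most $(es/2)^{2n/s}$ such sets. By the choice of $m$, some labelling leaves none of them independent, and then $\chi>s/2$.

For this graph, $\Delta\ge\chi-1\to\infty$ as $s\to\infty$, and
$$\Delta/\log\Delta\le ms/\log s=(2+o(1))\,s/\log r.$$
The result follows. ∎

Since $\chi-1\le\rho\le\Delta$ and $\log55>4$, Theorems 1 and 2 both fail if $K_{1,t,t}$ is replaced by $K_{56}$. I do not know whether they hold for $K_{t,t,t}$.
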